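\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[sort]{natbib}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ran}{\mathrm{Ran}}
\DeclareMathOperator{\sgn}{sgn}

\title{Nonbossy Mechanisms on Arbitrary Domains:\\ Finite Price Lists and Their Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Paes Leme, Schneider and Zhang showed that the mechanisms robust to hidden secondary goals are those that are primarily incentive compatible and nonbossy, and characterized them for single-parameter agents and for public decisions.
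    Their analysis rests on a semilattice condition on the valuations.
    We give a characterization for arbitrary valuation spaces and feasibility constraints, assuming only that each agent has finitely many personal outcomes: these mechanisms are exactly those induced by a finite, exhaustive and pairwise consistent list of offers at personalized prices.
    The main step is to prove that their range is always finite, and we determine how large it can be.
    With $n$ agents and $m$ outcomes per agent, the largest range has size $2^{\binom{n+m}{n}^{\Theta(1)}}$, and for every fixed $n \ge 2$ it has size $2^{\Theta(m^{n-1})}$.
    We also extend the single-item characterization by sequential posted prices to an item that is sold in several versions.
\end{abstract}

\section{Introduction}

A losing bidder in a second-price auction can move the winner's payment at no cost to themselves.
If they have any opinion about the winner, however faint, truthful bidding is no longer their best strategy.
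\citet{paesleme2023nonbossy} model such opinions as {\em hidden secondary goals}.
They prove that a mechanism withstands all of them if and only if it is primarily incentive compatible (PIC) and nonbossy (NB), where the latter means that an agent who leaves their own outcome and payment unchanged leaves everyone else's unchanged too.
They then show that, under individual rationality, these mechanisms are sequential posted prices when there is one item, and ``decision lists with exceptions'' when each agent is either served or not.

Behind these results is a payment characterization: if the valuation spaces have the {\em upper semilattice property}, then every outcome vector comes with a single payment vector.
The property is easily lost.
Consider advertising slots of three different qualities, and a bidder whose value is proportional to quality.
For the middle slot, the property asks for a value per unit that is at least as high as any two given values and also at least as low as both, which is impossible.
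Moreover, \citet[Proposition~3]{paesleme2023nonbossy} show by example that one outcome vector can have two payment vectors when the property fails.
This leaves open whether nonbossy mechanisms are confined to fixed prices in general, or whether on other domains their payments can follow the bids as in an auction.
We therefore ask:
\begin{quote}
    \em What do PIC and nonbossy mechanisms look like when nothing is assumed about the valuation spaces, and how many prices can they use?
\end{quote}

\subsection{Our Results}

\paragraph{The range is always finite.}
Let $R(n, m)$ be the largest number of combinations of outcomes and payments used by a PIC and NB mechanism, over all settings with $n$ agents and at most $m$ personal outcomes per agent.
The valuation spaces may be infinite, multi-dimensional or disconnected.
We prove that $R(n, m)$ is finite, and that for all $n, m \ge 2$,
\[
    \log_2 R(n, m) = \binom{n + m}{n}^{\Theta(1)}
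\]
with absolute constants in the exponent (Theorem~\ref{thm:range}).
For each fixed $n \ge 2$ we obtain the sharper estimate $\log_2 R(n, m) = \Theta(m^{n - 1})$.
By comparison, the upper semilattice property gives a range of at most $m^n$.
So the property is not needed for finiteness, but without it the range can be doubly exponential in $n$ already when $m = n$.
The lower bounds are attained by individually rational mechanisms for agents with linear values, as in the example above.

\paragraph{A characterization on every domain.}
An {\em offer} proposes a feasible outcome vector and shows each agent a personal price for each of their outcomes.
It is accepted if every agent, facing these prices, demands the proposed outcome.
We show that a mechanism is PIC and NB if and only if it is induced by a finite list of offers that covers all profiles and satisfies a condition on pairs of offers (Theorem~\ref{thm:characterization}).
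This extends the if-and-only-if characterization of \citet[Corollary~1]{paesleme2023nonbossy} from two outcomes per agent to any finite number, and it does not assume individual rationality.
It applies, for instance, to position auctions and to combinatorial auctions with any class of valuations.

\paragraph{Specific settings.}
For individually rational mechanisms with single-parameter agents, the pairwise condition holds automatically, which gives a description with no exception lists and no separate incentive condition (Corollary~\ref{cor:binary}).
For one item that comes in several versions, we show under mild assumptions that the PIC, NB and individually rational mechanisms are precisely the sequential posted-menu mechanisms (Theorem~\ref{thm:menus}).
The case of one version is the single-item theorem of \citet{paesleme2023nonbossy}.

\paragraph{What remains open.}
We do not determine the constant in the exponent of $\binom{n+m}{n}$.
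Also, our lower bounds use finite sets of types, and we do not know how much smaller the range must be on convex valuation spaces.

\subsection{Related Work}

\paragraph{Nonbossiness with money.}
Nonbossiness goes back to \citet{satterthwaite1981strategy}; \citet{thomson2016non} surveys its uses.
Finiteness of the range was known on particular rich domains.
\citet{schummer2000eliciting} and \citet{svensson2002strategy} establish it for the assignment of objects and money, and \citet{miyagawa2001house} obtains fixed prices in housing markets.
The most general result of this kind that we know is Theorem~2 of \citet{paesleme2023nonbossy}, whose proof moves two profiles to a common more extreme one.
On an arbitrary domain there need not be such a profile, so we count instead.
Our Lemma~\ref{lem:monotone} is the standard monotonicity consequence of strategyproofness and nonbossiness (see, e.g., \citealp{svensson1999strategy}).
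\citet{klaus2020serial} characterize serial dictatorships with reservation prices using a different set of axioms, which includes consistency.

\paragraph{Box partitions and set pairs.}
\citet{toth2005orthogonal} shows that for fixed $n$, every subdivision of $n$-dimensional space into $r$ axis-parallel boxes has an axis-parallel line meeting $\Omega(\log^{1/(n-1)} r)$ of them, and that this is tight.
Our estimate for fixed $n$ is the counterpart for mechanisms, and the existence of partitions with the parameters in our Proposition~\ref{prop:lower-fixed} is due to T\'oth.
We need the boxes to carry in addition a small number of labels that can be supported by prices, so we give a construction in full.
Our upper bounds do not follow from the geometric one, since types may be multi-dimensional and the profiles with a given result need not form a box.
One of them uses the skew form of Bollob\'as's set-pair inequality \citep{frankl1982extremal,kalai1984intersection}.

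\section{Preliminaries}

\subsection{Valuations, Outcomes, and Mechanisms}

We use the model of \citet{paesleme2023nonbossy}.
There are $n$ agents.
Agent $i$ has a finite set $\cO_i$ of personal outcomes, and $\cO \subseteq \prod_i \cO_i$ is the set of feasible outcome vectors.
A {\em valuation}, or {\em type}, of agent $i$ consists of a function $v_i: \cO_i \to \bR$ and a tiebreaking linear order on $\cO_i$.
An {\em alternative} for $i$ is a pair $(o_i, q_i) \in \cO_i \times \bR$ of an outcome and a payment.
The type $v_i$ ranks alternatives by $v_i(o_i) - q_i$ and resolves ties by its tiebreaking order.
This gives a strict linear order $\succ_{v_i}$.
The valuation space $\cV_i$ is an arbitrary nonempty set of types, and $\cV = \prod_i \cV_i$.

A mechanism $M = (f, p)$ assigns to each profile $v \in \cV$ an outcome vector $f(v) \in \cO$ and a payment vector $p(v) \in \bR^n$.
We call $M(v) = (f(v), p(v))$ the {\em result} at $v$.
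For a result $c$, we write $c_i$ for the alternative it gives to agent $i$.
The {\em range} of $M$ is $\Ran = \{M(v) \mid v \in \cV\}$, and $\Ran_i = \{c_i \mid c \in \Ran\}$.

\subsection{Primary Incentive Compatibility and Nonbossiness}

\begin{definition}[PIC and NB]
    A mechanism $M$ is {\em primarily incentive compatible} if $M_i(v) \succeq_{v_i} M_i(v_i', v_{-i})$ for all $i$, $v$ and $v_i'$.
    It is {\em nonbossy} if $M_i(v) = M_i(v_i', v_{-i})$ always implies $M(v) = M(v_i', v_{-i})$.
\end{definition}

A mechanism is {\em individually rational} (IR) if every truthful agent has nonnegative utility.
The {\em $i$-line} through $v$ is the set of profiles $\{(v_i', v_{-i}) \mid v_i' \in \cV_i\}$.
A result {\em lies on} the line if $M$ produces it at one of these profiles.
The next two lemmas concern a PIC and NB mechanism.

\begin{lemma}
\label{lem:line}
    Distinct results on an $i$-line give agent $i$ distinct personal outcomes.
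    In particular, at most $|\cO_i|$ results lie on the line.
\end{lemma}
\begin{proof}
    If two of them give $i$ the same outcome, then they charge $i$ the same amount by PIC, and so they coincide by NB.
\end{proof}

\begin{lemma}
\label{lem:monotone}
    Let $M(v) = c$.
    Suppose that for every $i$ and every $a \in \Ran_i$, $c_i \succeq_{v_i} a$ implies $c_i \succeq_{v_i'} a$.
    Then $M(v') = c$.
\end{lemma}
\begin{proof}
    Change the types one at a time.
    Suppose that replacing $v_i$ by $v_i'$ turns $c$ into $d$.
    PIC for $v_i$ gives $c_i \succeq_{v_i} d_i$, hence $c_i \succeq_{v_i'} d_i$.
    PIC for $v_i'$ gives the reverse comparison.
    So $d_i = c_i$, and $d = c$ by NB.
\end{proof}

\section{The Range of Nonbossy Mechanisms}
\label{sec:range}

Let $R(n, m)$ be the supremum of $|\Ran|$ over all PIC and NB mechanisms in all settings with $n$ agents and $|\cO_i| \le m$ for every $i$.
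By Lemma~\ref{lem:line}, $R(1, m) \le m$ and $R(n, 1) = 1$.
The following theorem covers all other cases.

\begin{theorem}[Size of the Range]
\label{thm:range}
    Every PIC and NB mechanism has a finite range.
    For all $n, m \ge 2$,
    \begin{align}
        \binom{n + m}{n}^{1/33} &\le \log_2 R(n, m) \le \binom{n + m}{n}^{4}, \label{eq:all} \\
        \left\lfloor \frac{m}{3^n (n!)^2} \right\rfloor^{n - 1} &\le \log_2 R(n, m) \le 3 m^{n - 1}. \label{eq:fixed}
    \end{align}
\end{theorem}

We prove the four inequalities separately.
The longer proofs are in Appendix~\ref{sec:omitted}.

\subsection{Upper Bounds}

PIC and NB survive when the valuation spaces are restricted, and any finitely many results are attained on finitely many types.
So in proving upper bounds we may assume that every $\cV_i$ is finite.
We use the following inequality.

\begin{lemma}[\citealp{frankl1982extremal,kalai1984intersection}]
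\label{lem:skew}
    Let $A_1, \dots, A_N$ be sets of size at most $a$, and let $B_1, \dots, B_N$ be sets of size at most $b$.
    If $A_t \cap B_t = \emptyset$ for all $t$, and $A_s \cap B_t \ne \emptyset$ for all $s < t$, then $N \le \binom{a + b}{a}$.
\end{lemma}

\begin{proposition}
\label{prop:upper-fixed}
    For all $n, m \ge 2$, $\log_2 R(n, m) \le 3 m^{n - 1}$.
\end{proposition}
\begin{proof}
    Fix a PIC and NB mechanism.
    Let $K_k$ be the largest number of results that arise when some $k$ agents vary their types and the other types are held fixed.
    Thus $K_0 = 1$ and $K_n = |\Ran|$.
    We claim that
    \begin{equation}
    \label{eq:recursion}
        K_k \le m \binom{K_{k - 1} + m - 1}{m}.
    \end{equation}
    Let $k$ agents vary, let $i$ be one of them, and fix $o \in \cO_i$.
    List the distinct results $c^1, \dots, c^N$ that give $o$ to $i$, in nondecreasing order of $i$'s payment, and choose profiles with $M(v^t) = c^t$.
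    Let $A_t$ be the set of results on the $i$-line through $v^t$.
    Let $B_t$ be the set of results $d \ne c^t$ with $d_i \succeq_{v_i^t} c_i^t$ that arise when $i$ reports $v_i^t$ and the other $k - 1$ agents vary.
    Then $|A_t| \le m$ and $|B_t| \le K_{k - 1} - 1$.

    By PIC and NB, $v_i^t$ strictly prefers $c^t$ to every other member of $A_t$, so $A_t \cap B_t = \emptyset$.
    For $s < t$, consider $d = M(v_i^t, v_{-i}^s) \in A_s$.
    PIC and the order of the payments give
    \[
        d_i \succeq_{v_i^t} c_i^s \succeq_{v_i^t} c_i^t.
    \]
    Also $d \ne c^t$, because by Lemma~\ref{lem:line} the only member of $A_s$ that gives $o$ to $i$ is $c^s$.
    Hence $d \in A_s \cap B_t$.
    Lemma~\ref{lem:skew} now bounds $N$, and summing over $o$ gives \eqref{eq:recursion}.

    It follows that $K_1 \le m$ and $2K_2 \le 2m \binom{2m - 1}{m} \le 2^{3m}$.
    For $k \ge 3$ we have $2K_k \le 2m K_{k - 1}^m \le (2K_{k - 1})^m$.
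    Therefore $2K_n \le 2^{3m^{n - 1}}$.
\end{proof}

This bound is doubly exponential in $n$ even for constant $m$.
The next one shows that for constant $m$ the logarithm of the range is in fact polynomial in $n$.

\begin{proposition}
\label{prop:upper-all}
    For all $n, m \ge 2$, $\log_2 R(n, m) \le n^2 m^2 \log_2(nm) \binom{n + m}{n}$.
\end{proposition}
\begin{proof}[Proof Sketch]
    We learn the result by asking agents to compare alternatives.
    To discover a new result on agent $j$'s line, we substitute an extreme type for $j$ and learn the result of the remaining problem, which has one agent fewer.
    This can be done for all agents simultaneously, and the results already discovered remain on the agents' lines in the smaller problems.
    The number of rounds therefore obeys Pascal's recursion in the number of agents and the number of undiscovered results per line.
    A round may contain exponentially many comparisons, but by quasi-linearity the answers carry only polynomially many bits.
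\end{proof}

\subsection{Lower Bounds}

A {\em linear setting} is one where outcomes are positive quantities, all vectors of quantities are feasible, and an agent of type $x \in [N] = \{1, \dots, N\}$ values the quantity $\alpha$ at $x\alpha$.
Both of our constructions are in linear settings, are IR, and use nonnegative payments.

\begin{proposition}
\label{prop:lower-fixed}
    Let $n \ge 2$, $h \ge 1$ and $m \ge 3^n (n!)^2 h$.
    Some PIC and NB mechanism with $n$ agents and $m$ outcomes per agent uses at least $2^{h^{n - 1}}$ different payment vectors for a single outcome vector.
\end{proposition}

\begin{proposition}
\label{prop:lower-all}
    Let $n \ge 2$, $h \ge 1$, $m \ge 4h + 4$ and $g = \lfloor n / 2 \rfloor$.
    Then $\log_2 R(n, m) \ge \binom{g + h}{g}$.
\end{proposition}

In both constructions the types are long strings, and the mechanism produces a different result for every string on which all agents agree.
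The difficulty is to do this while keeping the number of results on each line small.
The first construction adds one agent at a time.
The second reads the strings bit by bit, and stops when the number of agents who still agree falls below a prescribed quorum.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
    Propositions~\ref{prop:upper-fixed} and~\ref{prop:lower-fixed} give \eqref{eq:fixed}, and with it finiteness.
    The upper bound in \eqref{eq:all} follows from Proposition~\ref{prop:upper-all}, since $nm \le \binom{n + m}{2} \le \binom{n + m}{n}$.

    For the lower bound, suppose first that $m \le 7$.
    Offering each agent a separate item at a fixed price gives $\log_2 R(n, m) \ge n$, while $\binom{n + m}{n} \le (n + 1)^7 \le n^{14}$.
    If $m \ge 8$, apply Proposition~\ref{prop:lower-all} with $h = \lfloor m / 4 \rfloor - 1$.
    Then $n \le 11g$ and $m \le 11h$.
    With $k = \min\{g, h\}$ we have $(g + h) / k \ge 2$, and so
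    \[
        \binom{n + m}{n} \le \binom{11(g + h)}{11k} \le \left(\frac{e(g + h)}{k}\right)^{11k} \le \left(\frac{g + h}{k}\right)^{33k} \le \binom{g + h}{g}^{33}. \qedhere
    \]
\end{proof}

\paragraph{Necessity of the standing assumptions.}
Finiteness of the range needs both finite outcome spaces and strict preferences.
For the former, let one agent with value $x \in [0, 1]$ per unit buy any quantity $\alpha \in [0, 1]$ at price $\alpha^2 / 2$.
For the latter, drop the tiebreaking orders.
Let agents $1$ and $2$ value two outcomes $a$ and $b$ at zero and a third outcome at $x_i \in [0, 1]$, and let agent $3$ have one type and one outcome.
If $x_1 = x_2$, give $b$ to agents $1$ and $2$ and charge $x_1$ to agent $3$.
Otherwise give them $a$ and charge nothing.
This mechanism is weakly truthful and nonbossy, and its range is infinite.

\section{Full Characterization on Arbitrary Domains}

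\begin{definition}[Offers]
    An {\em offer} $(o, \pi)$ consists of $o \in \cO$ and price functions $\pi_i: \cO_i \to \bR \cup \{\infty\}$ with $\pi_i(o_i) < \infty$ for all $i$.
    Its {\em result} gives agent $i$ the alternative $(o_i, \pi_i(o_i))$.
    A type of agent $i$ {\em accepts} the offer if this alternative is its favorite among the pairs $(a, \pi_i(a))$ with $\pi_i(a) < \infty$.
    A profile accepts the offer if all of its types do.
    Agent $i$ {\em separates} two offers if no type in $\cV_i$ accepts both.
\end{definition}

\begin{definition}[Exhaustive and Consistent Lists]
    A list of offers is {\em exhaustive} if every profile accepts at least one of them.
    It is {\em consistent} if for any two of its offers $(o, \pi)$ and $(o', \pi')$ with different results, and any agent $i$ such that no agent other than $i$ separates them,
    \begin{equation}
    \label{eq:consistent}
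        o_i \ne o_i', \qquad \pi_i(o_i') \le \pi_i'(o_i'), \qquad \pi_i'(o_i) \le \pi_i(o_i).
    \end{equation}
    An exhaustive list {\em induces} $M$ if $M(v)$ is the result of every offer in the list that $v$ accepts.
\end{definition}

Condition~\eqref{eq:consistent} says that if one agent alone can decide between two offers, then each offer already lets that agent buy what the other proposes, at no higher price.

\begin{theorem}[General Characterization]
\label{thm:characterization}
    In every setting, a mechanism is PIC and NB if and only if it is induced by a finite, exhaustive and consistent list of offers.
    Every exhaustive and consistent list induces a mechanism.
\end{theorem}
\begin{proof}
    Take an exhaustive and consistent list.
    Suppose $v$ accepts $(o, \pi)$ and $(v_i', v_{-i})$ accepts $(o', \pi')$, and the two results differ.
    No agent other than $i$ separates these offers, so \eqref{eq:consistent} gives $o_i \ne o_i'$ and
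    \[
        (o_i, \pi_i(o_i)) \succ_{v_i} (o_i', \pi_i(o_i')) \succeq_{v_i} (o_i', \pi_i'(o_i')).
    \]
    If $v_i' = v_i$, the symmetric comparison contradicts this one, so the list induces a mechanism.
    For general $v_i'$, we have shown that any misreport that changes the result makes $i$ strictly worse off.
    This implies both PIC and NB.

    Conversely, let $M$ be PIC and NB.
    By Theorem~\ref{thm:range}, $r = |\Ran|$ is finite.
    For each profile $v$, define an offer by $o = f(v)$ and
    \begin{equation}
    \label{eq:canonical}
        \pi_i(a) = \min\{q \mid (a, q) \in \Ran_i \text{ and } M_i(v) \succeq_{v_i} (a, q)\},
    \end{equation}
    where $\min \emptyset = \infty$.
    Its result is $M(v)$, and $v$ accepts it.
    Each price takes one of at most $r + 1$ values, so these offers form a finite exhaustive list.
    Any profile that accepts the offer of $v$ satisfies the hypothesis of Lemma~\ref{lem:monotone}, and so has result $M(v)$.
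    Hence the list induces $M$.

    It remains to check consistency.
    Let $(o, \pi)$ and $(o', \pi')$ be the offers of $v$ and $v'$, where $M(v) \ne M(v')$.
    Suppose that each agent $j \ne i$ has a type $u_j$ that accepts both.
    Then $M(v_i, u_{-i}) = M(v)$ and $M(v_i', u_{-i}) = M(v')$.
    Lemma~\ref{lem:line} gives $o_i \ne o_i'$.
    PIC gives $M_i(v) \succeq_{v_i} M_i(v')$, so $\pi_i(o_i') \le p_i(v') = \pi_i'(o_i')$ by \eqref{eq:canonical}.
    The last inequality in \eqref{eq:consistent} is symmetric.
\end{proof}

\paragraph{Implications of the characterization.}
Every list inducing $M$ has at least $r$ offers, and the one above has at most $r(r + 1)^{nm}$.
So the worst-case length of the shortest list is also $2^{\binom{n+m}{n}^{\Theta(1)}}$.
By Lemma~\ref{lem:monotone}, the mechanism depends on $v_i$ only through its ranking of the finite set $\Ran_i$.
Thus on every domain, a PIC and NB mechanism is an ordinal rule for choosing among finitely many results whose prices were fixed in advance.
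Finally, Proposition~\ref{prop:upper-fixed} and Theorem~\ref{thm:characterization} do not use quasi-linearity.
Their proofs apply to any strict preferences over alternatives under which paying less for the same outcome is better.

\section{Characterizations in Specific Settings}

In this section each $\cO_i$ contains a null outcome $0$ of value zero, values and payments are nonnegative, and each value function may come with any tiebreaking order.
We read IR as respecting that order, that is, $M_i(v) \succeq_{v_i} (0, 0)$.
This only rules out forcing an outcome of zero utility on an agent who would rather have nothing.
Some such convention is needed even for one item, to exclude the mechanism that always hands the item to agent $1$.
Under IR, an agent with the null outcome pays nothing.

\subsection{Single-Parameter Environments}

Let $\cO_i = \{0, 1\}$, with all nonnegative values for outcome $1$ allowed.
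A {\em threshold offer} is a feasible set $S$ of agents with prices $t_1, \dots, t_n \in \bR_+ \cup \{\infty\}$ that are finite on $S$.
It is the offer that serves $S$ and has $\pi_i(0) = 0$ and $\pi_i(1) = t_i$.
A profile accepts it exactly when $S$ is the set of agents who want to buy at these prices.

\begin{corollary}
\label{cor:binary}
    In a single-parameter environment, a mechanism is PIC, IR and NB if and only if it is induced by a finite exhaustive list of threshold offers.
\end{corollary}
\begin{proof}
    Let $M$ be PIC, IR and NB.
    The type with value zero that breaks ties toward $0$ receives $(0, 0)$, so \eqref{eq:canonical} gives $\pi_i(0) = 0$ for every offer.
    Hence all these offers are threshold offers.

    Conversely, let a finite exhaustive list of threshold offers induce $M$.
    Clearly $M$ is IR.
    Take two offers $(S, t)$ and $(S', t')$ with different results that no agent other than $i$ separates.
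    Then $i$ separates them, since no profile accepts both.
    If $i$ were in both sets, a high value would accept both offers.
    If $i$ were in neither, the zero type above would accept both.
    So, say, $i \in S \setminus S'$.
    Then $t_i' \le t_i$, as otherwise a value between the two prices would accept both.
    This is \eqref{eq:consistent}, so Theorem~\ref{thm:characterization} applies.
\end{proof}

\subsection{One Item in Several Versions}

Now let $\cO_i$ be any finite set containing $0$, and let an outcome vector be feasible when at most one agent has a non-null outcome.
The non-null outcomes may be quality levels, lease terms, or bundles of which only one can be sold.
Let $W_i \subseteq \bR_+^{\cO_i}$ be the set of possible value functions of agent $i$.

A {\em sequential posted-menu mechanism} fixes an order of the agents and, for each agent, a menu consisting of $(0, 0)$ and some non-null outcomes at nonnegative prices.
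The first agent whose favorite alternative in their menu is non-null receives it, and all others receive $(0, 0)$.

\begin{theorem}
\label{thm:menus}
    Suppose that each $W_i$ is convex, contains the zero function, and contains a pointwise upper bound for any two of its members.
    Then a mechanism is PIC, IR and NB if and only if it is a sequential posted-menu mechanism.
\end{theorem}

The proof is in Appendix~\ref{sec:omitted}.
The hypothesis holds for every convex cone, and so it covers unrestricted values as well as values linear in quality, which lack the upper semilattice property.
It cannot simply be dropped.
Suppose agent $1$ has a positive value for at most one of two versions $a$ and $b$.
Offering $a$ to agent $1$, then the item to agent $2$, and then $b$ to agent $1$, all at price $1$, is PIC, IR and NB, but it is not a sequential posted-menu mechanism.

\appendix

\section{Omitted Proofs}
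\label{sec:omitted}

\subsection{Proof of Proposition~\ref{prop:upper-all}}

Fix a PIC and NB mechanism $M$ with finite valuation spaces.
A {\em product set} is a set $U = \prod_i U_i$ with $\emptyset \ne U_i \subseteq \cV_i$.
A {\em partial profile} $z$ assigns types to some of the agents; these types need not lie in $U$.
The remaining agents are {\em free}, and we denote their set by $J(z)$.

We say that $z$ is {\em settled on $U$} if $M(z, u)$ is the same for all $u \in U_{J(z)}$.
For $j \in J(z)$, a result $c$ is an {\em anchor for $j$ at $z$ on $U$} if there is a type $y \in \cV_j$ such that
\[
    M(z, y, u) = c \quad \text{for all } u \in U_{J(z) \setminus \{j\}}.
\]
Such an anchor lies on the $j$-line through $(z, u)$ for every $u \in U_{J(z)}$.
By Lemma~\ref{lem:line}, distinct anchors for $j$ give $j$ distinct outcomes.
We use two facts that are immediate from the definitions.
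\begin{itemize}
    \item[(a)] Being settled and being an anchor are preserved when $U$ shrinks.
    \item[(b)] If $j \ne l$ are free and $y \in U_j$, then every anchor for $l$ at $z$ on $U$ is an anchor for $l$ at $(z, y)$ on $U$.
\end{itemize}
Let $D = (nm)^{n^2 m^2 / 2}$.

\begin{lemma}
\label{lem:settle}
    Let $0 \le k \le n$ and $0 \le b \le m$.
    Let $Z$ be a set of at most $(nm)^{n - k}$ partial profiles, each with $k$ free agents.
    Suppose that at each $z \in Z$, every free agent has at least $m - b$ anchors on $U$.
    Then $U$ can be partitioned into at most $D^{2\binom{k + b}{k} - 1}$ product sets, on each of which all of $Z$ is settled.
\end{lemma}

Apply the lemma with $k = n$, $b = m$, $U = \cV$, and $Z$ containing only the empty partial profile.
It partitions $\cV$ into at most $D^{2\binom{n + m}{n}}$ sets on which $M$ is constant, which proves the proposition.

\begin{proof}[Proof of Lemma~\ref{lem:settle}]
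    We use induction on $k + b$.
    The case $k = 0$ is trivial, so let $k \ge 1$.

    \paragraph{Step 1: ranking the anchors.}
    For each $z \in Z$ and $j \in J(z)$, fix a set $P(z, j)$ of exactly $m - b$ anchors.
    Split each $U_j$ into classes according to how its types rank each of the sets $P(z, j)$, comparing results by what they give to $j$.
    To count the classes, fix two outcomes $o \ne o'$ of agent $j$.
    Each $z$ calls for at most one comparison of the form $(o, q)$ versus $(o', q')$.
    By quasi-linearity, the sets $\{y \mid (o, q) \succ_y (o', q')\}$ depend only on $q - q'$ and are nested.
    These comparisons therefore have at most $|Z| + 1 \le (nm)^n$ patterns of answers.
    Over all agents and all pairs of outcomes, this splits $U$ into at most $(nm)^{n \cdot n \binom{m}{2}} \le D$ product sets.
    Fix one of them, $U'$.
    If $b < m$, all types in $U_j'$ have the same favorite in $P(z, j)$, which we call $a(z, j)$.

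    If $b = 0$, pick any $j \in J(z)$.
    By Lemma~\ref{lem:line}, the $m$ anchors in $P(z, j)$ are all the results on the $j$-line through $(z, u)$, for every $u \in U'_{J(z)}$.
    So $M(z, u) = a(z, j)$, and $z$ is settled on $U'$.
    This proves the case $b = 0$, and from now on $b \ge 1$.

    \paragraph{Step 2: settling the probes.}
    For each $z$ and $j \in J(z)$ we choose at most $m$ types in $U_j'$, called {\em probes}.
    If $b = m$, we choose one arbitrary type.
    Otherwise let $a = a(z, j)$.
    For each $o \in \cO_j$, the sets $\{q \in \bR \mid (o, q) \succ_y a_j\}$ for $y \in U_j'$ are downward closed, hence nested.
    Since $U_j'$ is finite, we can choose a probe $y_o \in U_j'$ for which this set is largest.

    Let $Z'$ consist of all partial profiles $(z, y)$, where $z \in Z$ and $y$ is a probe for some free agent of $z$.
    Then $|Z'| \le (nm)^{n - k + 1}$, and each member has $k - 1$ free agents.
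    By (a) and (b), each of these agents has at least $m - b$ anchors on $U'$.
    By induction, $U'$ splits into at most $D^{2\binom{k + b - 1}{k - 1} - 1}$ product sets on which all of $Z'$ is settled.
    Fix one of them, $U''$.
    Every probe for $j$ at $z$ now yields an anchor for $j$ at $z$ on $U''$.

    \paragraph{Step 3: every free agent gains an anchor.}
    We claim that each $z \in Z$ is either settled on $U''$ or has at least $m - b + 1$ anchors on $U''$ for every free agent.
    This is clear if $b = m$.
    Otherwise, suppose that for some free agent $j$, all probes yield members of $P(z, j)$.
    Then they all yield $a = a(z, j)$, because $a$ lies on the line and is their favorite in $P(z, j)$.
    Suppose that $M(z, u) = d \ne a$ for some $u \in U''_{J(z)}$, and write $d_j = (o, q)$.
    As $a$ lies on the $j$-line through $(z, u)$, PIC and NB give $d_j \succ_{u_j} a_j$.
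    Since $u_j \in U_j'$, the choice of $y_o$ gives $d_j \succ_{y_o} a_j$.
    But $y_o$ obtains $a$ on this same line, contradicting PIC.
    So $z$ is settled on $U''$, and the claim holds.

    \paragraph{Step 4: counting.}
    Apply the induction hypothesis with parameters $(k, b - 1)$ to $U''$ and the members of $Z$ that are not yet settled.
    By (a), the other members stay settled.
    The total number of parts is at most $D$ to the power
    \[
        1 + \left(2\binom{k + b - 1}{k - 1} - 1\right) + \left(2\binom{k + b - 1}{k} - 1\right) = 2\binom{k + b}{k} - 1. \qedhere
    \]
\end{proof}

\subsection{From Threshold Tests to Mechanisms}

Both lower bounds use the following device.
Let $F$ map $[N]^n$ to a set of {\em records}.
Each record $c$ gives each agent $i$ a label $\ell_i(c) \in [m]$ and a threshold $\theta_i(c) \in \{\frac12, \frac32, \dots, N + \frac12\}$.
Each label $\ell$ has a sign $\eps_\ell \in \{-1, 1\}$.
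A number $x_i \in [N]$ {\em passes} agent $i$'s test in $c$ if $\eps_{\ell_i(c)} (x_i - \theta_i(c)) > 0$.

\begin{lemma}
\label{lem:tests}
    Suppose that for all $x \in [N]^n$ and all $i$:
    \begin{itemize}
        \item[(T1)] $x_i$ passes $i$'s test in $F(x)$;
        \item[(T2)] if $c' = F(x_i', x_{-i})$ differs from $c = F(x)$, then $\ell_i(c') \ne \ell_i(c)$, and if moreover $\ell_i(c') > \ell_i(c)$, then $x_i$ fails $i$'s test in $c'$.
    \end{itemize}
    Then there is a PIC, NB and IR mechanism with nonnegative payments, in a linear setting with $m$ outcomes per agent, in which $i$'s outcome corresponds bijectively to $\ell_i(F(x))$ and $i$'s alternative determines $\theta_i(F(x))$.
\end{lemma}
\begin{proof}
    Let $K = 2N$.
    An agent with label $\ell$ and threshold $\theta$ receives the quantity $K^{m + 1} + \eps_\ell K^\ell > 0$ and pays $K^{m + 1} + \eps_\ell K^\ell \theta \ge 0$.
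    The utility of type $x_i$ for this alternative is
    \[
        K^{m + 1}(x_i - 1) + \eps_\ell K^\ell (x_i - \theta).
    \]
    The first term does not depend on the record.
    For the truthful record, with label $\ell$, the second term is at least $K^\ell / 2 = N K^{\ell - 1}$ by (T1), which gives IR.
    For a record on the same line with a smaller label, it is at most $(N - \frac12) K^{\ell - 1}$.
    For one with a larger label, it is negative by (T2).
    So any misreport that changes the record strictly lowers utility, which gives PIC and NB.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower-fixed}}

A {\em box} is a product of integer intervals.
A point is {\em diagonal} if all its coordinates are equal.
A {\em $(k, N, s)$-partition} is a partition of $[N]^k$ into boxes, each carrying integer labels $\lambda_1, \dots, \lambda_k \in [-s, s]$, with the following properties.
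We write $\lambda_j(x)$ for the $j$-th label of the box containing $x$.
\begin{itemize}
    \item[(P1)] As $x_j$ increases with the other coordinates fixed, $\lambda_j(x)$ strictly increases whenever the box changes.
    \item[(P2)] Each diagonal point is a box by itself, and all its labels are $0$.
    \item[(P3)] If $x_i \ne w$ and all other coordinates of $x$ equal $w$, then $\sgn \lambda_j(x) = \sgn(w - x_i)$ for all $j \ne i$.
\end{itemize}
Throughout, we identify strings of a given length with integers through the lexicographic order.

\paragraph{Two agents.}
There is a $(2, 2^h, h)$-partition.
Regard both coordinates as binary strings of length $h$.
The box of a non-diagonal point is specified by the longest common prefix of its two strings, of length $t - 1$ say, and by which string has a $1$ in position $t$.
That coordinate gets the label $h + 1 - t$, and the other gets $-(h + 1 - t)$.
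Diagonal points are as in (P2).
Properties (P1) and (P3) are immediate.

\begin{lemma}
\label{lem:add-agent}
    Let $k \ge 3$ and $s \ge 1$.
    If there is a $(k - 1, N, s)$-partition, then there is a $(k, N^h, 2k^2 s + h)$-partition.
\end{lemma}
\begin{proof}
    We first build an auxiliary partition $Q$ of $[N]^k$.
    For $x \in [N]^k$, let $B^i(x)$ be the box of the given partition that contains $x_{-i}$.
    For $j \ne i$, let $\lambda_j^i(x)$ be the label of that box in the direction of $x_j$.
    For $i \in [k]$ and $w \in [N]$, the {\em lower} and {\em upper $i$-beams} at $w$ are the sets of points with $x_{-i} = (w, \dots, w)$ and with $x_i < w$ and $x_i > w$, respectively.
    Since $k \ge 3$, distinct beams are disjoint.

    The boxes of $Q$ are the diagonal points, the nonempty beams, and the classes into which the remaining points are divided by the value of $(B^1(x), \dots, B^k(x))$.
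    A point lies on the diagonal or on a beam exactly when some $B^i(x)$ is a diagonal singleton.
    Hence each class is a full intersection of $k$ boxes of the form $B^i \times [N]$, and so is a box.

    Define
    \[
        \Sigma_j(x) = \sum_{i \ne j} \sgn \lambda_j^i(x), \qquad \Lambda_j(x) = \sum_{i \ne j} \lambda_j^i(x).
    \]
    Both are constant on classes.
    On an $i$-beam at $w$ with $i \ne j$, (P2) and (P3) give
    \begin{equation}
    \label{eq:beam}
        \Sigma_j(x) = (k - 2) \sgn(w - x_i),
    \end{equation}
    so $\Sigma_j$ is constant there too.
    Set $\mu_j = 2ks\, \Sigma_j + \Lambda_j$ on classes, and $\mu_j = 2ks\, \Sigma_j$ on $i$-beams with $i \ne j$.
    As $|\Lambda_j| \le (k - 1)s$, we have $|\mu_j| \le 2k^2 s$.

    We claim that if the coordinates of $x_{-j}$ are not all equal, then $\mu_j$ strictly increases from box to box of $Q$ as $x_j$ increases.
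    Such a line contains no diagonal point and meets no $j$-beam, and along it every $\lambda_j^i$ is nondecreasing.
    Take two consecutive points in different boxes.
    If both lie in classes, then some $B^i$ with $i \ne j$ changes, so $\Lambda_j$ strictly increases while $\Sigma_j$ does not decrease.
    If one lies on an $i$-beam, then $B^i$ is a singleton there, so $\lambda_j^i$ strictly increases to or from $0$.
    Then $\Sigma_j$ increases by at least $1$, and $\mu_j$ by at least $2ks - 2(k - 1)s > 0$.
    This proves the claim.

    Now regard $[N^h]$ as the set of strings of length $h$ over $[N]$.
    Diagonal points are as in (P2).
    For any other point, let $t$ be the first position where its $k$ strings do not all agree.
    Its box is specified by their common prefix of length $t - 1$ and by the box $B$ of $Q$ that contains their $t$-th letters.
    This set is a product of intervals.
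    Its $j$-th label is
    \[
        \begin{cases}
            -(2k^2 s + h + 1 - t) & \text{if $B$ is a lower $j$-beam,} \\
            2k^2 s + h + 1 - t & \text{if $B$ is an upper $j$-beam,} \\
            \mu_j(B) & \text{otherwise.}
        \end{cases}
    \]
    Property (P3) follows from \eqref{eq:beam}.
    For (P1), fix the strings other than the $j$-th, and let $t^*$ be the first position where they do not all agree, with $t^* = h + 1$ if there is none.
    As the $j$-th string increases, it first passes through lower $j$-beams at positions $t < t^*$, in increasing order of $t$.
    Next it passes through the diagonal point if $t^* = h + 1$, and otherwise through boxes at position $t^*$, along a line covered by the claim.
    Finally it passes through upper $j$-beams at positions $t < t^*$, in decreasing order of $t$.
    The label strictly increases throughout.
\end{proof}

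Starting from two agents and using $2k^2 s + h \le 3k^2 s$ for $s \ge h$, we obtain an $(n, N, s)$-partition with $N = 2^{h^{n - 1}}$ and $2s + 1 \le 3^n (n!)^2 h \le m$.
Let the record of $x$ be its box.
Give agent $j$ the label $\lambda_j + s + 1$ with sign $+1$, and a threshold $\frac12$ below the left endpoint of the box in direction $j$.
Then (T1) is clear.
By (P1), the boxes on a line have distinct labels, and those with larger labels lie further to the right, which gives (T2).
In the mechanism of Lemma~\ref{lem:tests}, the $N$ diagonal points have the same outcome vector and pairwise different payment vectors. \qed

\subsection{Proof of Proposition~\ref{prop:lower-all}}

\paragraph{The quorums.}
Define a sequence $S(g, h)$ of pairs $(\text{level}, \text{rank}) \in [g] \times [h]$ recursively.
It is empty if $g = 0$ or $h = 0$.
Otherwise it consists of $S(g - 1, h)$, then the pair $(g, 1)$, and then $S(g, h - 1)$ with all ranks increased by $1$.
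By Pascal's rule, its length is $L = \binom{g + h}{g} - 1$.
For $t \in [L]$, let $\rho(t)$ be the rank of the $t$-th pair, and let the {\em quorum} $\kappa(t)$ be $n - g$ plus its level.
Then
\begin{equation}
\label{eq:ranks}
    \text{if } t < t' \text{ and } \kappa(s) \le \kappa(t) \text{ for all } s \in (t, t'], \text{ then } \rho(t) < \rho(t').
\end{equation}
Indeed, if $t$ is in the first part of the sequence, then so is $t'$, because the middle pair has a higher level; so induction applies.
If $t$ is the middle position, then $\rho(t) = 1 < \rho(t')$.
If $t$ is in the last part, induction applies again.
As $g = \lfloor n / 2 \rfloor$, we also have $n / 2 + 1 \le \kappa(t) \le n$.

\paragraph{The records.}
Types are binary strings of length $L + 1$, so $N = 2^{L + 1}$.
Given a profile, call a string $w$ of length at most $L$ {\em supported} if for every $1 \le t \le |w|$, at least $\kappa(t)$ of the types begin with the prefix $w_{\le t}$.
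Quorums are strict majorities, so there is a unique longest supported string $w$.
The types that begin with $w$ form an interval.
This divides $[N]$ into four {\em zones}: two outer ones, below and above the interval, and two inner ones, consisting of the types that begin with $w0$ and with $w1$.
The record consists of $w$ and the zone of every agent.

Let $t = |w| + 1$.
Agent $i$'s {\em stage} is $\rho(t)$ if $t \le L$ and some inner zone contains exactly $\kappa(t) - 1$ agents other than $i$.
Otherwise it is $h + 1$.
The label of $i$ is the pair (stage, zone), which takes at most $4h + 4$ values.
We order the labels so that a smaller stage means a larger label, and within a stage the outer zones have larger labels than the inner zones.
The test of an outer zone is passed exactly by the types in that zone.
The test of the zone $w0$ is passed by the types in or below it, and the test of $w1$ by the types in or above it.
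These are threshold tests whose signs depend only on the zone, and (T1) holds.

\paragraph{Verifying (T2).}
Fix $i$ and $x_{-i}$.
Let $u$ be the longest string of length at most $L$ such that for every $1 \le t \le |u|$, at least $\kappa(t) - 1$ of the other types begin with $u_{\le t}$.
Since $\kappa(t) - 1 > (n - 1) / 2$, the string $u$ is unique, and every supported string is a prefix of it.
Let $t_1 < \dots < t_r$ be the positions $t \le |u|$ at which exactly $\kappa(t) - 1$ of the other types begin with $u_{\le t}$, and let $t_{r + 1} = |u| + 1$.

Define the {\em index} of $x_i$ as the least $a \le r$ such that $x_i$ does not begin with $u_{\le t_a}$, or as $r + 1$ if there is none.
If $x_i$ has index $a$, then the longest supported string is the prefix of $u$ of length $t_a - 1$.
So along this line, the record is determined by the index and the zone of $x_i$.
The stage is $\rho(t_a)$ for $a \le r$, and by the maximality of $u$ it is $h + 1$ for $a = r + 1$.

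The stage strictly increases with the index.
To see this, let $a < r$ and $t_a < s \le t_{a + 1}$.
At least $\kappa(s) - 1$ other types begin with $u_{\le s}$, and all of them are among the $\kappa(t_a) - 1$ that begin with $u_{\le t_a}$.
Hence $\kappa(s) \le \kappa(t_a)$, and \eqref{eq:ranks} gives $\rho(t_a) < \rho(t_{a + 1})$.
It follows that distinct records on the line give $i$ distinct labels.

Now let $x_i$ have index $a$, and let $c'$ be a record on the line with a larger label.
Its index $a'$ is at most $a$.
If $a' < a$, then $x_i$ lies in the inner zone $u_{\le t_{a'}}$ of $c'$, whereas $c'$ places agent $i$ in one of the other three zones.
A type in an inner zone fails the tests of the other three.
If $a' = a$, then $c'$ places $i$ in a zone that does not contain $x_i$, and either that zone is outer, or it and the zone of $x_i$ are both inner.
In both cases $x_i$ fails the test.
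This proves (T2).

\paragraph{Counting results.}
If all agents have the same type $y$, then $w = y_{\le L}$, and each agent's zone is the singleton $\{y\}$.
The label and the threshold then determine $y$.
So the mechanism of Lemma~\ref{lem:tests} has at least $N = 2^{\binom{g + h}{g}}$ results. \qed

\subsection{Proof of Theorem~\ref{thm:menus}}

A sequential posted-menu mechanism is clearly PIC and IR.
It is NB because an agent whose alternative is unchanged either wins with the same alternative under both reports, or is not reached under either, or declines under both.

Conversely, let $M$ be PIC, IR and NB.
Say that an agent {\em wins} if their outcome is non-null, and {\em loses} otherwise.
The {\em null type} has the zero value function and breaks ties toward $0$.
By IR it always receives $(0, 0)$, as does every loser.
So by NB, replacing a loser's type by the null type does not change the result.
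Let $A_i$ be the set of alternatives that $i$ can obtain when all other types are null.
It contains $(0, 0)$, and by Lemma~\ref{lem:line} it contains each outcome at most once.
Replacing losers one at a time, we see that
\begin{equation}
\label{eq:favorite}
    \text{a winning agent } i \text{ receives their favorite alternative in } A_i.
\end{equation}
Call a type of $i$ {\em active} if its favorite in $A_i$ is non-null.
Inactive types always lose.
If some agent is active, then someone wins, since otherwise we could make all the other types null without changing the result.

We claim that for fixed $v_{-i}$, either all active types of $i$ win or none does.
Let $B$ be the set of non-null alternatives that $i$ can obtain against $v_{-i}$.
By \eqref{eq:favorite}, $B \subseteq A_i$.
Let $B'$ be the set of the other non-null alternatives in $A_i$.
Suppose that a type $x$ wins and an active type $y$ loses.
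Then $B \ne \emptyset$, and $y$ ranks all of $B$ below $(0, 0)$, so the favorite of $y$ in $A_i$ lies in $B'$.
For $w \in W_i$, put
\[
    \phi(w) = \max_{(o, q) \in B} \big(w(o) - q\big), \qquad \phi'(w) = \max_{(o, q) \in B'} \big(w(o) - q\big).
\]
Then $\phi(y) \le 0 \le \phi'(y)$ and $\phi(x) \ge 0$.
Take $\bar w \in W_i$ that is pointwise at least $x$ and $y$.
On the segment from $y$ to $\bar w$ we have $\phi' \ge 0$, and $\phi$ moves continuously from a nonpositive value to a nonnegative one.
So some $w \in W_i$ satisfies $\phi(w) = 0 \le \phi'(w)$.
Give $w$ a tiebreaking order that puts the outcomes of $B'$ first and $0$ last.
This type prefers some member of $B$ to $(0, 0)$, so against $v_{-i}$ it wins a member of $B$.
But its favorite in $A_i$ lies in $B'$, contradicting \eqref{eq:favorite}.
This proves the claim.

Consequently, replacing an active type by an active one, or an inactive type by an inactive one, does not change whether that agent wins.
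If the agent loses, it does not change the result either, by NB.
So the winner depends only on the set $X$ of active agents.
Denote the winner by $C(X) \in X$ for $X \ne \emptyset$.
Since losers can be made null, $C(X') = C(X)$ whenever $C(X) \in X' \subseteq X$.

Let $I$ be the set of agents that have an active type.
Order $I$ by taking $C(I)$ first, then $C(I \setminus \{C(I)\})$, and so on, and put the other agents last.
Then $C(X)$ is the first member of $X$ in this order.
Together with \eqref{eq:favorite}, this shows that $M$ is the sequential posted-menu mechanism with this order and the menus $A_i$. \qed

\begin{thebibliography}{11}

\bibitem[Frankl(1982)]{frankl1982extremal}
Peter Frankl.
\newblock An extremal problem for two families of sets.
\newblock \emph{European Journal of Combinatorics}, 3(2):125--127, 1982.

\bibitem[Kalai(1984)]{kalai1984intersection}
Gil Kalai.
\newblock Intersection patterns of convex sets.
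\newblock \emph{Israel Journal of Mathematics}, 48:161--174, 1984.

\bibitem[Klaus and Nichifor(2020)]{klaus2020serial}
Bettina Klaus and Alexandru Nichifor.
\newblock Serial dictatorship mechanisms with reservation prices.
\newblock \emph{Economic Theory}, 70:665--684, 2020.

\bibitem[Miyagawa(2001)]{miyagawa2001house}
Eiichi Miyagawa.
\newblock House allocation with transfers.
\newblock \emph{Journal of Economic Theory}, 100(2):329--355, 2001.

\bibitem[Paes Leme et~al.(2023)Paes Leme, Schneider, and Zhang]{paesleme2023nonbossy}
Renato Paes Leme, Jon Schneider, and Hanrui Zhang.
\newblock Nonbossy mechanisms: Mechanism design robust to secondary goals.
\newblock \emph{arXiv:2307.11967}, 2023. Statement numbers refer to the revised version.

\bibitem[Satterthwaite and Sonnenschein(1981)]{satterthwaite1981strategy}
Mark~A. Satterthwaite and Hugo Sonnenschein.
\newblock Strategy-proof allocation mechanisms at differentiable points.
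\newblock \emph{The Review of Economic Studies}, 48(4):587--597, 1981.

\bibitem[Schummer(2000)]{schummer2000eliciting}
James Schummer.
\newblock Eliciting preferences to assign positions and compensation.
\newblock \emph{Games and Economic Behavior}, 30(2):293--318, 2000.

\bibitem[Svensson(1999)]{svensson1999strategy}
Lars-Gunnar Svensson.
\newblock Strategy-proof allocation of indivisible goods.
\newblock \emph{Social Choice and Welfare}, 16(4):557--567, 1999.

\bibitem[Svensson and Larsson(2002)]{svensson2002strategy}
Lars-Gunnar Svensson and Bo~Larsson.
\newblock Strategy-proof and nonbossy allocation of indivisible goods and money.
\newblock \emph{Economic Theory}, 20(3):483--502, 2002.

\bibitem[Thomson(2016)]{thomson2016non}
William Thomson.
\newblock Non-bossiness.
\newblock \emph{Social Choice and Welfare}, 47(3):665--696, 2016.

\bibitem[T\'oth(2005)]{toth2005orthogonal}
Csaba~D. T\'oth.
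\newblock Orthogonal subdivisions with low stabbing numbers.
\newblock In \emph{Algorithms and Data Structures (WADS)}, pages 256--268. Springer, 2005.

\end{thebibliography}
\end{document}
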